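# Densities of ultraproducts of Boolean algebras: a counterexample from one measurable cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koppelberg and Shelah showed that algebraic density can fail to commute with ultraproducts, starting from a failure of the Singular Cardinal Hypothesis (SCH). We obtain their conclusion from a single measurable cardinal. In our model SCH holds, GCH fails only at $\aleph_0$, and the counterexample is an ultrapower of the Lebesgue measure algebra. This cardinal arithmetic is optimal: we prove that under GCH algebraic density commutes with every ultraproduct, with no assumption on the ultrafilter.

## 1. Introduction

Let $A$ be an infinite Boolean algebra and $A^+$ its poset of nonzero elements. Write $\pi(A)$ for the least size of a dense subset of $A^+$, $d(A)$ for the density of the Stone space, and $c(A)$ for the cellularity. Thus $c(A)\le d(A)\le\pi(A)$. Monk [Mo, Problem 12] asked whether

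$$\pi\Big(\prod_{i\in I}A_i/D\Big)=\Big|\prod_{i\in I}\pi(A_i)/D\Big| \tag{M}$$

for all infinite Boolean algebras $A_i$ and all ultrafilters $D$. The inequality $\le$ is immediate.

### Previous results

* Peterson [Pe] proved (M) under GCH for regular $D$.
* Koppelberg and Shelah [KS, §1] proved (M) under SCH, provided that $D$ is regular or all $\pi(A_i)>2^{|I|}$.
* Their main result [KS, Theorem A] starts with regular cardinals $\mu,\lambda_i$ such that $|I|<\mu$, $\mu^{<\mu}<\lambda_i$ and $\operatorname{cf}(\prod\lambda_i/D)<|\prod\lambda_i/D|$. It forces algebras with $|A_i|=\pi(A_i)=d(A_i)=\lambda_i$ and
$$d\big(\textstyle\prod A_i/D\big)\le\pi\big(\prod A_i/D\big)=\operatorname{cf}\big(\prod\lambda_i/D\big)<\big|\prod\lambda_i/D\big|.$$
* Rosłanowski and Shelah [RS] obtained the strict inequality for $d$ in ZFC.

For $\pi$, Theorem A is the best negative result I know of. Its hypothesis implies the failure of SCH, whose consistency strength is a measurable $\kappa$ of Mitchell order $\kappa^{++}$ [Gi]. These results do not decide whether SCH, or even GCH, implies (M).

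### New results

**Theorem 1.** *If ZFC with a measurable cardinal is consistent, then so is ZFC together with the following statements.*

1. *Martin's Axiom holds, $2^{\aleph_0}=\aleph_2$, and $2^\nu=\nu^+$ for every uncountable $\nu$. In particular SCH holds.*
2. *The Lebesgue measure algebra $\mathfrak M$ satisfies $|\mathfrak M|=\pi(\mathfrak M)=d(\mathfrak M)=\aleph_2$.*
3. *For some uniform ultrafilter $D$ on an inaccessible cardinal $\kappa$,*
$$d(\mathfrak M^\kappa/D)=\pi(\mathfrak M^\kappa/D)=\operatorname{cf}(\omega_2^{\,\kappa}/D)=\kappa<\kappa^+=|\omega_2^{\,\kappa}/D|.$$

This is the conclusion of Theorem A from a strictly weaker large cardinal assumption. It follows from an exact computation of densities for all algebras of size less than $\kappa$.

For regular $\theta$, say that a poset has **calibre $\theta$** if every $\theta$-sequence in it has a subsequence of length $\theta$ with a common lower bound in the poset.

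**Theorem 2.** *Let $\kappa$ be measurable, let $\delta<\kappa$ be an infinite cardinal, and suppose $2^\nu=\nu^+$ for all $\nu\ge\delta$. There is a $\delta^+$-closed forcing, preserving cofinalities and the continuum function, after which the following holds.*

*For every regular uncountable $\theta<\kappa$ there is a uniform ultrafilter $D$ on $\kappa$ such that, for all infinite cardinals $\lambda<\kappa$ and all infinite Boolean algebras $A$ with $|A|<\kappa$:*

* *(a) $|\lambda^\kappa/D|$ is $\kappa$ if $\lambda<\theta$, and $\kappa^+$ otherwise.*
* *(b) $\operatorname{cf}(\lambda^\kappa/D)$ is $\kappa^+$ if $\operatorname{cf}\lambda=\theta$, and $\kappa$ otherwise.*
* *(c) If $A^+$ has calibre $\theta$, then $d(A^\kappa/D)=\pi(A^\kappa/D)=\kappa$. Otherwise $\pi(A^\kappa/D)=\kappa^+$.*

*Thus $A^\kappa/D$ violates (M) exactly when $\pi(A)\ge\theta$ and $A^+$ has calibre $\theta$.*

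The next theorem is proved in ZFC. The *$D$-limit* of cardinals $\lambda_i$ is the least $\lambda$ such that $\lambda_i\le\lambda$ for $D$-almost all $i$.

**Theorem 3.** *The equality (M) holds in each of the following cases.*

* *(a) GCH holds.*
* *(b) All $\pi(A_i)\le\aleph_1$; or CH holds and all $\pi(A_i)\le\aleph_2$.*
* *(c) All $A_i$ equal one algebra $A$, where $\pi(A)=\aleph_n$ with $n<\omega$, and $A^+$ has none of the calibres $\omega_1,\dots,\omega_n$.*
* *(d) $D$ is regular, and either the $D$-limit of the $\pi(A_i)$ is a strong limit cardinal or $2^\sigma<\sigma^{+\omega}$ for every infinite $\sigma$.*

In (a)–(c) the ultrafilter is arbitrary. By (a) and (b), the one failure of GCH in Theorem 1 cannot be removed, and $\aleph_2$ cannot be lowered.

By (c), in the model of Theorem 2 an algebra of density $\aleph_n$ has some ultrapower violating (M) if and only if $A^+$ has one of the calibres $\omega_1,\dots,\omega_n$.

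Part (d) shows that the forcing in Theorem A cannot be omitted. In a model where $2^\sigma=\sigma^{++}$ for all infinite $\sigma$ (see [Me]), SCH fails at $\aleph_\omega$. The hypothesis of Theorem A then holds with $I=\omega$, as explained in [KS], but no ultrafilter on $\omega$ violates (M).

### Sources of the method

The main task is to make $\theta^\kappa/D$ large while keeping the ultrapowers of all posets of calibre $\theta$ of small density. Jin and Shelah [JS] obtained $|\omega^\kappa/D|=\kappa$ with $\kappa$ inaccessible from a supercompact cardinal, but their construction does not separate $\omega$ from $\omega_1$.

Our use of the quantifier "for unboundedly many" is modelled on the two-cardinal constructions of Keisler and Chang. Building nonregular ultrafilters over a saturated ideal follows [FMS, Hu, JS], and property (U4) below adapts a step in [JS]. Lemma 3.2 is a form of Todorčević's function $\rho$ [To]. Lemma 4.2 uses the method of Kunen and Paris [KP]. Lemma 6.2 is in the spirit of Šapirovskiĭ's $\pi$-bases of small order.

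## 2. Fast ultrafilters

Fix a regular uncountable $\theta$. Let $R$ and $X$ be disjoint sets, with $X$ linearly ordered, and put $\Omega(R,X)=\theta^{R\cup X}$. For $x\in\Omega(R,X)$ and $t\in X$, let $x|t$ be the restriction of $x$ to $R\cup\{s\in X:s<t\}$.

A set of coordinates *supports* a set or function if that set or function depends only on those coordinates. We identify a subset of a smaller product with its cylinder in a larger product. For a partial function $q$ into $\theta$, let $[q]$ be the set of points extending $q$.

An ultrafilter on $\Omega(R,X)$ is **fast** if it contains
$$\{x:x(t)>g(x|t)\}$$
for every $t\in X$ and every function $g$ with values in $\theta$. For $R'\subseteq R$ and $X'\subseteq X$, the restriction of a fast ultrafilter to $\Omega(R',X')$ is fast.

For $b\subseteq\Omega(R,X)$ and $t\in X$, define
$$M_tb=\big\{x:\{y(t):y\in b,\ y|t=x|t\}\text{ is unbounded in }\theta\big\}.$$
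This operator is monotone and commutes with forming cylinders. For $\vec t=(t_1<\dots<t_m)$, with $m\ge0$, write $M_{\vec t}=M_{t_1}\cdots M_{t_m}$. Call $b$ **large** if $M_{\vec t}\,b\ne\emptyset$ for every $\vec t$.

Suppose $S$ supports $b$, $t\in S$, and $\operatorname{dom}q$ is disjoint from $S$. Then $S$ supports $M_tb$, and $M_t(b\cap[q])\supseteq(M_tb)\cap[q]$. Both facts hold because a witness $y$ can be changed to agree with $x$ outside $S$. Iterating gives:

$(\ast)$ *If $S$ supports $b$ and contains the entries of $\vec t$, $\operatorname{dom}q\cap S=\emptyset$, and $M_{\vec t}\,b\ne\emptyset$, then $M_{\vec t}(b\cap[q])\ne\emptyset$.*

**Lemma 2.1.** *A fast ultrafilter is closed under every $M_t$. A family extends to a fast ultrafilter if and only if all its finite intersections are large.*

*Proof.* Let $b$ belong to a fast ultrafilter. Put $g(x|t)=\sup\{y(t):y\in b,\ y|t=x|t\}$ when this is less than $\theta$, and $g(x|t)=0$ otherwise. Then
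$$b\cap\{x:x(t)>g(x|t)\}\subseteq M_tb.$$
This proves closure, and hence that all members are large.

For the converse, it suffices to show that a large set $b$ meets $\bigcap_{k=1}^m\{x:x(t_k)>g_k(x|t_k)\}$ whenever $t_1<\dots<t_m$. Choose $x_0\in M_{\vec t}\,b$. Successively choose $x_k\in M_{t_{k+1}}\cdots M_{t_m}b$ with $x_k|t_k=x_{k-1}|t_k$ and $x_k(t_k)>g_k(x_k|t_k)$. Then $x_m$ is the required point. ∎

**Lemma 2.2 (amalgamation).** *Let $\mathcal Y$ be a nonempty family of subsets of $X$, any two of which intersect in an initial segment of both. For $Y\in\mathcal Y$ let $v_Y$ be a fast ultrafilter on $\Omega(R,Y)$. Suppose that $v_Y$ and $v_{Y'}$ always agree on $\Omega(R,Y\cap Y')$. Then every finite intersection of members of $\bigcup_Yv_Y$ is large in $\Omega(R,X)$.*

*Proof.* Let $b=b_1\cap\dots\cap b_n$ with $b_k\in v_{Y_k}$. We show by induction on $n$ that $b\ne\emptyset$ and that each $M_tb$ includes a finite intersection of members of $\bigcup_Y v_Y$. This implies the lemma.

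For $n\ge2$, any index $k$ can be *eliminated* as follows. The sets $Y_k\cap Y_l$, $l\ne k$, are nested. Choose $l$ giving the largest. The coordinates in $Y_k\setminus Y_l$ then belong to no other $Y_j$. Let $b_k'$ consist of the points that can be moved into $b_k$ by changing only these coordinates. It includes $b_k$ and is supported by $R\cup(Y_k\cap Y_l)$, so it belongs to $v_{Y_l}$.

Replacing $b_k$ by $b_k'$ and merging it with $b_l$ gives an intersection $b'\supseteq b$ with $n-1$ terms. Every point of $b'$ can be moved into $b$ by changing only coordinates in $Y_k\setminus Y_l$. In particular $b\ne\emptyset$ by induction.

Now fix $t$. If some $Y_k\cap Y_j$ with $k\ne j$ has an element $\ge t$, eliminate $k$. All the changed coordinates are greater than $t$, so $M_tb=M_tb'$ and the induction hypothesis applies.

Otherwise all these pairwise intersections lie below $t$. If $t$ belongs to no $Y_k$, then $M_tb\supseteq b$. If $t\in Y_k$, then
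$$M_tb\supseteq M_tb_k\cap\bigcap_{j\ne k}b_j .$$
Indeed, a witness $y$ for $x\in M_tb_k$ can be taken to agree with $x$ outside $Y_k$. It then agrees with $x$ on $R\cup Y_j$ for every $j\ne k$. Finally, $M_tb_k\in v_{Y_k}$ by Lemma 2.1. ∎

**Lemma 2.3 (adding lower bounds).** *Let $v$ be fast on $\Omega(R,X)$. For $e\in J$, let $P_e$ be a poset of calibre $\theta$ and let $f_e:\Omega(R,X)\to P_e$. Let $Z$ and $Z_e$ $(e\in J)$ be pairwise disjoint sets of new coordinates. Let $w_e:\theta^{Z_e}\to P_e$ be surjections, and let $z$ be any ultrafilter on $\theta^Z$. Put $R'=R\cup Z\cup\bigcup_eZ_e$.*

*Then some fast ultrafilter on $\Omega(R',X)$ extends both $v$ and $z$ and contains all the sets $\{w_e\le f_e\}$.*

*Proof.* By Lemma 2.1 it suffices to show that
$$b\cap a\cap\bigcap_{e\in J_0}\{w_e\le f_e\} \tag{1}$$
is large when $b\in v$, $a\in z$, and $J_0\subseteq J$ is finite. The product $P=\prod_{e\in J_0}P_e$ has calibre $\theta$, by passing to subsequences finitely often. Let $f=(f_e)_{e\in J_0}$, and for $p\in P$ put $b_p=\{x\in b:p\le f(x)\}$. These sets have union $b$. They form an *antitone* family: $p'\le p$ implies $b_{p'}\supseteq b_p$.

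For every antitone family $(c_p)_{p\in P}$, the family $(M_tc_p)_{p\in P}$ is antitone, and
$$M_t\bigcup_pc_p=\bigcup_pM_tc_p. \tag{2}$$
To see this, let $x$ belong to the left side. For each $\gamma<\theta$ choose $p_\gamma$ and $y_\gamma\in c_{p_\gamma}$ with $y_\gamma|t=x|t$ and $y_\gamma(t)>\gamma$. Some $p$ lies below $p_\gamma$ for $\theta$ many $\gamma$. The corresponding $y_\gamma$ witness $x\in M_tc_p$. The other inclusion is monotonicity.

Given $\vec t$, we have $M_{\vec t}\,b\ne\emptyset$. Repeated use of (2) gives $p$ with $M_{\vec t}\,b_p\ne\emptyset$. Choose an assignment $q$ to the new coordinates such that $q{\restriction}Z\in a$ and $w_e(q{\restriction}Z_e)=p(e)$ for $e\in J_0$. The set (1) includes $b_p\cap[q]$, so $(\ast)$ finishes the proof. ∎

Let $\zeta>\theta$ be inaccessible. Call a set $O$ **$\zeta$-thick** if every partial assignment of size $<\zeta$ extends to one, $q$, of size $<\zeta$ with $[q]\subseteq O$. Finite intersections of $\zeta$-thick sets are $\zeta$-thick. Thickness is unaffected by forming cylinders.

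**Lemma 2.4.** *If $b$ is large and has a support of size $<\zeta$, and $O$ is $\zeta$-thick, then $b\cap O$ is large.*

*Proof.* Given $\vec t$, choose a support $S$ of $b$ containing its entries, with $|S|<\zeta$. There are fewer than $\zeta$ assignments $a\in\theta^S$. Treating them one at a time, construct $q$ of size $<\zeta$, with domain disjoint from $S$, such that $[a\cup q]\subseteq O$ for all of them. Then $[q]\subseteq O$, and $(\ast)$ applies. ∎

## 3. An ultrafilter on $\kappa^+$ coordinates

Let $\kappa>\theta$ be a strongly inaccessible Mahlo cardinal. Put $\Omega=\theta^{\kappa^+}$ and $T=\kappa^+\setminus\kappa$. A *small support* is a support of size $<\kappa$. Let $\mathcal C$ be the $\kappa$-complete field of subsets of $\Omega$ with small support. Let $Q$ be the poset of partial functions from $\kappa^+$ to $\theta$ of size $<\kappa$, ordered by reverse inclusion. It has the $\kappa^+$-chain condition.

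**Proposition 3.1.** *There is an ultrafilter $u$ on $\mathcal C$ with the following properties.*

* **(U1)** *If $\alpha\in T$ and $g:\Omega\to\theta$ has a small support contained in $\alpha$, then $\{x:x(\alpha)>g(x)\}\in u$.*
* **(U2)** *If $P$ has calibre $\theta$, $|P|<\kappa$, and $F:\Omega\to P$ has small support, then $\{W\le F\}\in u$ for some $W:\Omega\to P$ supported by a bounded subset of $\kappa$.*
* **(U3)** *For every $\xi<\kappa$ there is $N:\Omega\to[\xi]^{<\omega}$ with small support such that $\{x:\gamma\in N(x)\}\in u$ for all $\gamma<\xi$.*
* **(U4)** *Every maximal antichain $E\subseteq Q$ has a subset $E'$ of size $<\kappa$ with $\bigcup_{e\in E'}[e]\in u$.*

We must meet $\kappa^+$ requirements in $\kappa$ steps. To do so, at each step we identify coordinates that have the same type with respect to the following system of sets.

**Lemma 3.2.** *There are sets $Y^\alpha_\xi\subseteq T\cap(\alpha+1)$, for $\alpha\in T$ and $\xi<\kappa$, such that:*

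1. *$\alpha\in Y^\alpha_\xi$ and $|Y^\alpha_\xi|\le|\xi|+\aleph_0$;*
2. *the sets $Y^\alpha_\xi$ increase with $\xi$ and have union $T\cap(\alpha+1)$;*
3. *if $\beta\in Y^\alpha_\xi$, then $Y^\beta_\xi=Y^\alpha_\xi\cap(\beta+1)$.*

*Proof.* We use recursion on $\alpha$. Choose a strictly increasing sequence $(\alpha_j)_{j<\ell}$, with $\ell\le\kappa$, cofinal in $T\cap\alpha$. It is empty if $\alpha=\kappa$. Let $i(\xi)$ be the largest $i\le\min(\xi,\ell)$ such that $\alpha_j\in Y^{\alpha_k}_\xi$ whenever $j<k<i$. A largest exists because the condition is preserved under suprema. Set
$$Y^\alpha_\xi=\{\alpha\}\cup\bigcup_{j<i(\xi)}Y^{\alpha_j}_\xi .$$
Property 1 is clear. The function $i(\xi)$ is nondecreasing, and by regularity of $\kappa$ it eventually exceeds each $j<\ell$. This gives property 2. The sets in the displayed union end-extend one another, which gives property 3. ∎

### Types

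Write $\beta\le_\eta\gamma$ for $\beta\in Y^\gamma_\eta$. Let $\tau_\xi(\alpha)$ be the isomorphism type of
$$\big(Y^\alpha_\xi,\ <,\ (\le_\eta)_{\eta\le\xi}\big).$$
Let $T_\xi=\tau_\xi[T]$, regarded as disjoint from $\kappa$. Then $|T_\xi|<\kappa$. Order $T_\xi$ linearly so that structures of smaller order type come first. By Lemma 3.2(3), $\tau_\xi$ is strictly increasing on every $Y^\alpha_\xi$.

Let $\eta\le\xi$. An isomorphism witnessing $\tau_\xi(\alpha)=\tau_\xi(\alpha')$ sends $\alpha$ to $\alpha'$ and $Y^\alpha_\eta$ onto $Y^{\alpha'}_\eta$. By Lemma 3.2(3), it also preserves $\tau_\xi$. Hence $\tau_\xi(\alpha)$ determines both $\tau_\eta(\alpha)$ and the set $\tau_\xi[Y^\alpha_\eta]$. This has two consequences.

* **(T1)** There is a map $\sigma:T_\xi\to T_\eta$ with $\sigma\circ\tau_\xi=\tau_\eta$. It is strictly increasing on each $\tau_\xi[Y^\alpha_\eta]$.
* **(T2)** Any two of the sets $\tau_\xi[Y^\alpha_\eta]$, $\alpha\in T$, intersect in an initial segment of both.

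For (T2), let $s=\tau_\xi(\beta)$ with $\beta\in Y^\alpha_\eta$. The part of $\tau_\xi[Y^\alpha_\eta]$ up to $s$ is $\tau_\xi[Y^\beta_\eta]$, which depends only on $s$.

Define $\Phi_\xi:\Omega(\kappa,T_\xi)\to\Omega$ by
$$\Phi_\xi(x){\restriction}\kappa=x{\restriction}\kappa,\qquad \Phi_\xi(x)(\alpha)=x(\tau_\xi(\alpha))\quad(\alpha\in T).$$
If $b$ is supported by $\kappa\cup Y^\alpha_\xi$, then $\Phi_\xi^{-1}b$ is obtained from $b$ by relabelling these coordinates injectively.

### Proof of Proposition 3.1

We construct strictly increasing ordinals $r_\xi<\kappa$ and fast ultrafilters $v_\xi$ on $\Omega(r_\xi,T_\xi)$, for $\xi<\kappa$. Put $s_\xi=\sup_{\eta<\xi}r_\eta$. Let $\mathcal C_\xi$ consist of the subsets of $\Omega$ supported by $r_\xi\cup Y^\alpha_\xi$ for some $\alpha\in T$. The requirements are:

* (i) If $\eta<\xi$ and $b\in\mathcal C_\eta$, then $\Phi_\xi^{-1}b\in v_\xi$ if and only if $\Phi_\eta^{-1}b\in v_\eta$.
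* (ii) If $\xi>\theta$ is inaccessible and $r_\eta<\xi$ for all $\eta<\xi$, so that $s_\xi=\xi$, then $v_\xi$ contains every $\xi$-thick subset of $\Omega(s_\xi,T_\xi)$.
* (iii) For every poset $P$ of calibre $\theta$ whose underlying set is an ordinal $\le\xi$, and every $f:\Omega(s_\xi,T_\xi)\to P$, there is $w:\theta^{r_\xi}\to P$ with $\{w\le f\}\in v_\xi$.
* (iv) There is $N:\theta^{r_\xi}\to[\xi]^{<\omega}$ with $\{\gamma\in N\}\in v_\xi$ for all $\gamma<\xi$.

*Stage $\xi$.* For $\eta<\xi$ put
$$\mathcal F_\eta=\{\Phi_\xi^{-1}b:\ b\in\mathcal C_\eta,\ \Phi_\eta^{-1}b\in v_\eta\}.$$
By (i) at earlier stages, these families increase with $\eta$.

Fix $\eta<\xi$, and take $\sigma$ from (T1). For each set $Y=\tau_\xi[Y^\alpha_\eta]$, restrict $v_\eta$ to $\Omega(r_\eta,\sigma[Y])$ and transport it back along the order isomorphism $\sigma{\restriction}Y$. This gives a fast ultrafilter $v_Y$ on $\Omega(r_\eta,Y)$. These ultrafilters agree on overlaps, since they all come from $v_\eta$ through the single map $\sigma$. Their union is $\mathcal F_\eta$. By (T2) and Lemma 2.2, the finite intersections from $\mathcal F_\eta$ are large.

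Consequently all finite intersections from $\mathcal F=\bigcup_{\eta<\xi}\mathcal F_\eta$ are large in $\Omega(s_\xi,T_\xi)$. In the situation of (ii), they have supports of size $<\xi$. By Lemma 2.4 we can then add all $\xi$-thick sets to $\mathcal F$ and keep the finite intersections large.

Extend the family to a fast ultrafilter on $\Omega(s_\xi,T_\xi)$ by Lemma 2.1. This secures (ii). It also secures (i), because each $\mathcal C_\eta$ is closed under complements.

There are fewer than $\kappa$ pairs $(P,f)$ as in (iii). Apply Lemma 2.3 to all of them, with each $|Z_e|<\kappa$. For the extra block choose a nonempty $Z$ of size $<\kappa$, a surjection $N:\theta^Z\to[\xi]^{<\omega}$, and an ultrafilter $z$ containing all the sets $\{\gamma\in N\}$, $\gamma<\xi$. Identify the new coordinates with an interval $[s_\xi,r_\xi)$ below $\kappa$. The resulting ultrafilter $v_\xi$ satisfies (i)–(iv).

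*The limit.* The families $\mathcal C_\xi$ increase and have union $\mathcal C$. For $b\in\mathcal C_\xi$, declare
$$b\in u\iff\Phi_\xi^{-1}b\in v_\xi .$$
By (i) this does not depend on $\xi$. It defines an ultrafilter, since each $\Phi_\xi^{-1}$ preserves Boolean operations.

For (U1), choose $\xi$ such that $r_\xi\cup(Y^\alpha_\xi\setminus\{\alpha\})$ supports $g$. Then $g(\Phi_\xi(x))$ depends only on $x|\tau_\xi(\alpha)$, and $v_\xi$ is fast.

For (U2), assume that the underlying set of $P$ is an ordinal. Choose $\eta,\alpha$ such that $r_\eta\cup Y^\alpha_\eta$ supports $F$. Apply (iii) to $F\circ\Phi_\xi$ for a sufficiently large $\xi>\eta$, and put $W(x)=w(x{\restriction}r_\xi)$.

Property (U3) follows from (iv).

For (U4), note that $|E|\le\kappa$. Choose $\alpha\in T$ such that all members of $E$ have domain contained in $\alpha$. Put $S_\eta=r_\eta\cup Y^\alpha_\eta$. These sets increase and have union $\alpha+1$. For each $p\in Q$ choose a compatible $e(p)\in E$. Fewer than $\kappa$ conditions have domain contained in a given $S_\eta$. Since $\kappa$ is Mahlo, there is an inaccessible $\zeta$ with $\theta<\zeta<\kappa$ such that, for every $\eta<\zeta$:

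* $r_\eta<\zeta$;
* for some $\eta'<\zeta$, $\operatorname{dom}p\subseteq S_\eta$ implies $\operatorname{dom}e(p)\subseteq S_{\eta'}$.

Put
$$S=\bigcup_{\eta<\zeta}S_\eta,\qquad E'=\{e(p):\operatorname{dom}p\subseteq S_\eta\text{ for some }\eta<\zeta\},\qquad O=\bigcup_{e\in E'}[e].$$
Then $|E'|<\kappa$, and $O$ is supported by $S\subseteq\zeta\cup Y^\alpha_\zeta$.

The set $O$ is $\zeta$-thick. Indeed, if $|p|<\zeta$, then $p{\restriction}S$ has domain in some $S_\eta$ with $\eta<\zeta$. So $p\cup e(p{\restriction}S)$ is a condition of size $<\zeta$ whose cylinder lies in $O$. The relabelled set $\Phi_\zeta^{-1}O$ is therefore a $\zeta$-thick subset of $\Omega(\zeta,T_\zeta)$. By (ii), $O\in u$. ∎

## 4. Proof of Theorem 2

**Proposition 4.1.** *Suppose $\kappa$ is Mahlo and there is a surjective Boolean homomorphism*
$$h:\mathcal P(\kappa)\to\operatorname{RO}(\operatorname{Add}(\kappa,\kappa^+))$$
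*preserving unions of fewer than $\kappa$ sets. Then for every regular uncountable $\theta<\kappa$ there is a uniform ultrafilter $D$ on $\kappa$ satisfying (a)–(c) of Theorem 2.*

*Proof.* Use the notation of §3. Split $\kappa^+$ into blocks of size $\theta$. The conditions whose domains are unions of blocks form isomorphic dense subsets of $Q$ and of $\operatorname{Add}(\kappa,\kappa^+)$, since $\theta^\theta=2^\theta$. We may therefore take the range of $h$ to be $B=\operatorname{RO}(Q)$.

For $b\in\mathcal C$ with small support $S$, put
$$\iota(b)=\bigvee\{q\in\theta^S:[q]\subseteq b\}.$$
Since $\theta^S$ is a maximal antichain of $Q$, this is independent of $S$ and defines an embedding $\iota:\mathcal C\to B$ preserving unions of fewer than $\kappa$ sets. Take $u$ from Proposition 3.1. Extend $\iota[u]$ to an ultrafilter $\bar u$ on $B$, and set $D=h^{-1}[\bar u]$.

**Claim.** *For a nonempty relational structure $L$ of size $<\kappa$, the ultrapower $L^\kappa/D$ is isomorphic to the structure of functions $\Omega\to L$ with small support, taken modulo $u$. The isomorphism respects constant functions.*

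Given such a function $F$, choose $\hat F:\kappa\to L$ with
$$h(\hat F^{-1}\{a\})=\iota(F^{-1}\{a\})\qquad(a\in L).$$
To do this, choose preimages under $h$, make them disjoint, and add the uncovered remainder to one piece. The $\kappa$-completeness of $h$ ensures that their images do not change. By $\kappa$-completeness of $h$ and $\iota$, for every relation $H$ on $L$, including equality,
$$h\{i:H(\hat F_1(i),\dots,\hat F_n(i))\}=\iota\{x:H(F_1(x),\dots,F_n(x))\}.$$
So $F/u\mapsto\hat F/D$ is an embedding.

Given $f:\kappa\to L$, choose a maximal antichain $E\subseteq Q$ refining the partition $(h(f^{-1}\{a\}))_{a\in L}$. Take $E'$ from (U4). For $e\in E'$, let $F$ take the value $a$ on $[e]$, where $e\le h(f^{-1}\{a\})$. Let $F$ be constant elsewhere. Then $F$ has small support and $h\{f=\hat F\}\ge\bigvee E'\in\bar u$. This proves the claim.

We now have four facts.

1. Every ultrapower by $D$ of a set of size $<\kappa$ has size at most $\kappa^+$. This follows by counting functions with small support.
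2. $\operatorname{cf}(\theta^\kappa/D)=\kappa^+$. By (U1), the coordinate functions $x\mapsto x(\alpha)$, $\alpha\in T$, are increasing and cofinal.
3. If $|P|<\kappa$ and $P$ has calibre $\theta$, then $P^\kappa/D$ has a dense subset of size at most $\kappa$. This is (U2), as there are at most $\kappa$ possible functions $W$.
4. $D$ is uniform, and $\operatorname{cf}(\lambda^\kappa/D)\ge\kappa$ for every infinite cardinal $\lambda$.

For fact 4, let $\xi<\kappa$. By (U3) there is $N:\kappa\to[\xi]^{<\omega}$ such that each $\gamma<\xi$ belongs to almost every $N(i)$. Any functions $g_\gamma:\kappa\to\lambda$, $\gamma<\xi$, are then bounded modulo $D$ by $i\mapsto\sup\{g_\gamma(i)+1:\gamma\in N(i)\}$. Also $\bigcup_{i\in X}N(i)=\xi$ for each $X\in D$. Since $\xi$ is arbitrary, $D$ is uniform.

(a) If $\lambda<\theta$, then $\lambda$ ordered by equality has calibre $\theta$. Facts 3 and 4 give $|\lambda^\kappa/D|=\kappa$. If $\lambda\ge\theta$, use facts 1 and 2.

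(b) If $\operatorname{cf}\lambda=\theta$, use fact 2. Otherwise $(\lambda,\ge)$ has calibre $\theta$, so facts 3 and 4 apply.

(c) Since $A$ has an infinite antichain, $c(A^\kappa/D)\ge|\omega^\kappa/D|=\kappa$. If $A^+$ has calibre $\theta$, fact 3 gives $d(A^\kappa/D)=\pi(A^\kappa/D)=\kappa$.

Otherwise there are $a_\gamma\in A^+$, $\gamma<\theta$, and a function $\beta:A^+\to\theta$ such that $y\le a_\gamma$ implies $\gamma<\beta(y)$. Given $\kappa$ many functions $y:\kappa\to A^+$, fact 2 provides $g:\kappa\to\theta$ above every $\beta\circ y$ modulo $D$. Then $(a_{g(i)})_i/D$ lies above none of the $y/D$. Together with fact 1, this gives $\pi(A^\kappa/D)=\kappa^+$. ∎

**Lemma 4.2.** *Under the hypotheses of Theorem 2, some $\delta^+$-closed forcing preserves cofinalities and the continuum function and forces the hypothesis of Proposition 4.1.*

*Proof.* Let $\mathbb P$ be the Easton support iteration of length $\kappa$ that forces with $\operatorname{Add}(\alpha,\alpha^+)$ at each inaccessible $\alpha\in(\delta,\kappa)$ and is trivial elsewhere. We use the standard facts on such iterations and on lifting embeddings [Cu].

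The forcing $\mathbb P$ is $\delta^+$-closed and $\kappa$-cc, and has size $\kappa$. For regular $\lambda>\delta$ it factors as a $\lambda^+$-cc forcing with a dense subset of size at most $\lambda^+$, followed by a $\lambda^+$-closed forcing. With GCH from $\delta$ on, this gives preservation of cofinalities and the continuum function. In particular $\kappa$ remains Mahlo.

Let $G$ be $\mathbb P$-generic, and let $j:V\to M$ be a normal ultrapower with critical point $\kappa$. Then
$$j(\mathbb P)\cong\mathbb P*\dot{\operatorname{Add}}(\kappa,\kappa^+)*\dot{\mathbb R}.$$
The model $M[G]$ is closed under $\kappa$-sequences in $V[G]$. So the two models have the same poset $\mathbb A=\operatorname{Add}(\kappa,\kappa^+)$ and the same antichains of $\mathbb A$.

Let $g$ be $\mathbb A$-generic over $V[G]$. By the $\kappa^+$-chain condition, $M[G][g]$ is closed under $\kappa$-sequences in $V[G][g]$. Hence $\mathbb R$ is $\kappa^+$-closed in $V[G][g]$. It has at most $|j(\kappa^+)|=\kappa^+$ dense subsets in $M[G][g]$. We can therefore construct in $V[G][g]$ a filter $K$ that is $\mathbb R$-generic over $M[G][g]$, and lift $j$ to
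$$j:V[G]\to M[G][g][K].$$

In $V[G]$, fix an $\mathbb A$-name for such a $K$, and define $h(X)\in\operatorname{RO}(\mathbb A)$ to be the Boolean value of "$\kappa\in j(X)$". Since $j$ has critical point $\kappa$, this is a homomorphism preserving unions of fewer than $\kappa$ sets.

Every element of $\operatorname{RO}(\mathbb A)$ is $\bigvee E$ for an antichain $E\subseteq\mathbb A$, and $E\in M[G]$. Write $E=(j(f)(\kappa))^G$, where $f\in V$ and each $f(\alpha)$ is a $\mathbb P_\alpha$-name. Let $X$ be the set of inaccessible $\alpha\in(\delta,\kappa)$ for which $f(\alpha)^{G\restriction\alpha}$ meets the generic filter added at stage $\alpha$. Then $\kappa\in j(X)$ if and only if $E\cap g\ne\emptyset$. Thus $h(X)=\bigvee E$, and $h$ is onto. ∎

Lemma 4.2 and Proposition 4.1 prove Theorem 2.

## 5. Proof of Theorem 1

The following is a standard application of amoeba forcing, due to Martin and Solovay. Write $m$ for the measure on $\mathfrak M$. The metric $m(a\triangle b)$ on $\mathfrak M$ is separable.

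**Lemma 5.1.** *Under $\mathrm{MA}_{\aleph_1}$, the poset $\mathfrak M^+$ has calibre $\omega_1$, and $d(\mathfrak M)>\aleph_1$.*

*Proof.* Let $\varepsilon>0$, and suppose each $N_\xi\subseteq\mathfrak M$, $\xi<\omega_1$, has members of arbitrarily small measure. We claim that some $a$ with $m(a)\le\varepsilon$ lies above a member of every $N_\xi$.

Force with $\{a:m(a)<\varepsilon\}$, larger elements being stronger. In an uncountable set of conditions, uncountably many have measure less than $\varepsilon-1/n$ for one fixed $n$. Two of these have distance less than $1/n$, so they are compatible. Thus the forcing is ccc. For each $\xi$, the conditions above a member of $N_\xi$ are dense. The supremum of a filter meeting these dense sets proves the claim.

Every ultrafilter on $\mathfrak M$ has members of arbitrarily small measure. Apply the claim to $\aleph_1$ given ultrafilters, with $\varepsilon=1/2$. The nonzero element $-a$ belongs to none of them. Hence $d(\mathfrak M)>\aleph_1$.

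Now let $b_\xi\in\mathfrak M^+$ for $\xi<\omega_1$. Passing to a subsequence, assume that all $m(b_\xi)>\varepsilon$ for some $\varepsilon>0$. Let $H\subseteq\mathfrak M$ be countable and metrically dense. Apply the claim to $N_\xi=\{b_\xi\triangle c:c\in H\}$. For one $c\in H$ we have $b_\xi\triangle c\le a$ for uncountably many $\xi$. For these $\xi$, the element $c\setminus a=b_\xi\setminus a$ is nonzero and lies below $b_\xi$. ∎

*Proof of Theorem 1.* Start with GCH and a measurable $\kappa$, as in $L[U]$. Force $\mathrm{MA}+2^{\aleph_0}=\aleph_2$ by the usual ccc forcing of size $\aleph_2$. Then $\kappa$ is still measurable, and GCH holds at every uncountable cardinal.

Apply Theorem 2 with $\delta=\aleph_2$. This adds no subsets of $\omega_2$ and preserves the continuum function, so statement 1 holds. Lemma 5.1 gives
$$\aleph_2\le d(\mathfrak M)\le\pi(\mathfrak M)\le|\mathfrak M|=\aleph_2,$$
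which is statement 2. Statement 3 follows from Lemma 5.1 and Theorem 2 with $\theta=\omega_1$ and $\lambda=\omega_2$. ∎

As in Theorem A, the whole forcing can instead be made $\mu$-closed.

**Corollary 5.2.** *Assume GCH, let $\kappa$ be measurable, and let $\mu,\lambda$ be regular with $\mu^+<\lambda<\kappa$. In a $\mu$-closed, cofinality-preserving extension there are an algebra $A$ with $|A|=\pi(A)=d(A)=\lambda$ and an ultrafilter $D$ on $\kappa$ such that*
$$d(A^\kappa/D)=\pi(A^\kappa/D)=\operatorname{cf}(\lambda^\kappa/D)=\kappa<|\lambda^\kappa/D|.$$

*Proof.* By [KS, 4.1, 4.5, 5.1, 5.2, 6.1], a $\mu$-closed, $\mu^+$-cc forcing of size $\lambda$ adds an algebra $A$ with $|A|=\pi(A)=d(A)=\lambda$ and the following property. For each $X\subseteq A^+$ of size $<\lambda$, some set of $\mu$ nonzero elements contains an element below each member of $X$. Thus $A^+$ has calibre $\mu^+$. Apply Theorem 2 with $\delta=\lambda$ and $\theta=\mu^+$. This adds no subsets of $\lambda$, so the stated properties of $A$ persist. ∎

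## 6. Proof of Theorem 3

Put $\lambda_i=\pi(A_i)$ and $\rho=\pi(\prod A_i/D)$. Call an ordinal-valued function $f$ on $I$ **small** if at most $\rho$ classes of ordinal-valued functions lie below $f/D$. Then (M) says that $(\lambda_i)_i$ is small.

The first lemma is essentially the argument of Claim 4 in [KS, Theorem 1.1].

**Lemma 6.1.** *We have $\operatorname{cf}(\prod\lambda_i/D)\le\rho$. Hence (M) holds if every $f\in\prod\lambda_i$ is small.*

*Proof.* Enumerate dense sets $\{x^i_\gamma:\gamma<\lambda_i\}\subseteq A_i^+$. Their ultraproduct is dense. So there is $\mathcal G\subseteq\prod\lambda_i$ of size $\rho$ such that the elements $(x^i_{g(i)})_i/D$, $g\in\mathcal G$, are dense.

Given $f\in\prod\lambda_i$, choose $a_i\in A_i^+$ above none of the $x^i_\gamma$ with $\gamma<f(i)$. Some $g\in\mathcal G$ satisfies $x^i_{g(i)}\le a_i$ almost everywhere, and hence $f\le_Dg$. Thus $\mathcal G$ is cofinal. ∎

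Let $s(A)$ be the least cardinal that is not the size of an antichain in $A$. By the Erdős–Tarski theorem it is regular and uncountable for infinite $A$.

**Lemma 6.2.** *Let $A$ be infinite and $s=s(A)$. There are an infinite cardinal $t$ and a family of $t$ elements of $A^+$ such that each nonzero element lies below fewer than $s$ of them, and $\pi(A)\le t^{<s}$.*

*Proof.* Work in the completion $B$ of $A$. Recursively, let $B_\gamma$ be the complete subalgebra generated by $\{x_\beta:\beta<\gamma\}$. If $B_\gamma$ is not dense in $B$, choose $x_\gamma\in A^+$ with no nonzero member of $B_\gamma$ below it. The process stops at an infinite ordinal $\tau$. Put $t=|\tau|$.

By the chain condition, $B_\tau$ is obtained from its generators by closing under complements and joins of fewer than $s$ elements. As $s$ is regular, $|B_\tau|\le t^{<s}$. Since $B_\tau$ is dense, $\pi(A)=\pi(B)\le t^{<s}$.

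For $a\in A^+$, let $a_\gamma$ be the least element of $B_\gamma$ above $a$. These elements decrease with $\gamma$. If $a\le x_\gamma$, then $a_{\gamma+1}\le x_\gamma$, whereas $a_\gamma\not\le x_\gamma$. For such $\gamma$ the differences $a_\gamma\setminus a_{\gamma+1}$ are nonzero and pairwise disjoint. So there are fewer than $s$ such $\gamma$. ∎

Take $s_i,t_i$ and families $(x^i_\gamma)_{\gamma<t_i}$ for the algebras $A_i$ from Lemma 6.2. We have two facts.

* **(S1)** *If $f(i)<s_i$ almost everywhere, then $f$ is small.* An ultraproduct of antichains is an antichain, so it has size at most $\rho$.
* **(S2)** *The function $(t_i)_i$ is small.* By (S1), a nonzero element of $\prod A_i/D$ lies below $(x^i_{g(i)})_i/D$ for at most $\rho$ classes $g/D$. A dense set of size $\rho$ accounts for all these classes.

Smallness depends only on the cardinalities $|f(i)|$. So Lemma 6.1, (S1) and (S2) show that

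$$\text{(M) holds whenever }\lambda_i\le\max(t_i^+,s_i)\text{ for all }i. \tag{3}$$

**Proof of (a).** Under GCH, $t^{<s}\le\max(t^+,s)$. Apply (3).

**Proof of (b).** If $\lambda_i\le\aleph_1$, then $\lambda_i\le s_i$. Suppose CH holds and $\lambda_i=\aleph_2>s_i$. Then $\aleph_2\le t_i^{\aleph_0}$, so $t_i\ge\aleph_2$. Again (3) applies.

**Proof of (c).** Let $1\le k\le n$. Since $A^+$ does not have calibre $\omega_k$, the last argument in the proof of Proposition 4.1 gives $\operatorname{cf}(\omega_k^{\,I}/D)\le\rho$. By (S1), $|\omega^I/D|\le\rho$. Inductively, $\omega_k^{\,I}/D$ is the union of at most $\rho$ initial segments of size at most $\rho$. Hence $|\omega_n^{\,I}/D|\le\rho$.

**Proof of (d).** Let $D$ be regular and $\nu=|I|$. We use the standard fact that $|\prod\sigma_i/D|=\sigma^\nu$ for infinite cardinals $\sigma_i$ with $D$-limit $\sigma$. Indeed, the size lies between $\sigma$ and $\sigma^\nu$. It also equals its own $\nu$-th power, because regularity codes $\nu$-sequences in the ultraproduct by finite sequences in the factors.

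For regular $D$ we have $|\prod c(A_i)/D|\le c(\prod A_i/D)$ [Pe]. With (S2), this shows that $\sigma_i=\max(c(A_i),t_i)$ defines a small function. Also $\lambda_i\le2^{\sigma_i}$ by Lemma 6.2. If $\sigma,\lambda$ are the $D$-limits of $(\sigma_i)$ and $(\lambda_i)$, then
$$\sigma^\nu\le\rho\qquad\text{and}\qquad\lambda\le2^\sigma.$$
Moreover $\lambda\le\rho$. Otherwise $\rho<\lambda_i$ almost everywhere, and we could choose $a_i\in A_i^+$ above none of the $i$-th coordinates of representatives of a dense set of size $\rho$.

We must show $\lambda^\nu\le\rho$. This is clear if $\lambda\le\sigma$, which holds when $\lambda$ is a strong limit cardinal. Otherwise the second hypothesis gives $\lambda=\sigma^{+n}$ for some $n<\omega$. Hausdorff's formula then yields $\lambda^\nu=\sigma^\nu\cdot\lambda\le\rho$. ∎

## 7. Two remarks

**The exact consistency strength.** By [KS, §1], a counterexample to (M) requires a failure of SCH or a nonregular uniform ultrafilter. Suppose there is no inner model with a measurable cardinal. Then SCH holds by the covering lemma. By Donder [Do], a nonregular uniform ultrafilter could only live on a regular $\kappa$ with $(\kappa^+)^K<\kappa^+$, where $K$ is the Dodd–Jensen core model. I have not excluded that case. Theorem 1 therefore lowers the upper bound to one measurable cardinal, but I do not claim an equiconsistency.

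**Theorem B of [KS].** That theorem gives an algebra with fewer endomorphisms than ideals from a strong limit $\mu$ of countable cofinality with $2^\mu=\mu^+$. A classical space gives this in ZFC.

Let $\mu=2^{<\mu}$, for example $\mu=\omega$ or any strong limit cardinal. Order $L=\{0,1\}^\mu\times\{0,1\}$ lexicographically. It is compact and zero-dimensional, and the $\mu$ points with eventually constant first component are dense. The space $L^2$ has size $2^\mu$ and density at most $\mu$, so it has exactly $2^\mu$ continuous self-maps.

The points $((x,0),(x,1))$ form a discrete subspace of $L^2$ of size $2^\mu$, as witnessed by the open sets $\{(a,b):a\le(x,0),\ b\ge(x,1)\}$. By Stone duality, the clopen algebra $B$ of $L^2$ satisfies
$$|B|=|\operatorname{End}B|=2^\mu<2^{2^\mu}=|\operatorname{Id}B|.$$
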